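\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cM{{\cal M}}
\newcommand\cT{{\cal T}}
\newcommand\re{\,{\rm Re}\,}
\newcommand\im{\,{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Hyperon Polarization in $pp$ and $ep$ Collisions:\\[2mm]
a Master Formula for Twist-3 Fragmentation}

\vspace{0.6cm}
\parbox[t]{\textwidth}{{\bf Abstract:}
The twist-3 quark and gluon fragmentation contributions to the $\Lambda$
polarization are obtained in closed form for tree-level hard processes with any
number of final partons. The formulas contain only color-correlated Born cross
sections and products of on-shell amplitudes, and they are manifestly frame
independent. They correct one channel of the known $pp\to\Lambda^\uparrow X$
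result, and are applied to $pp\to\Lambda^\uparrow\gamma^*X$ and to
$ep\to\Lambda^\uparrow X$ with quasi-real photons.}
\end{center}

This report deals with the transverse polarization of a $\Lambda$ produced at
large transverse momentum in unpolarized $pp$ and $ep$ collisions, either
inclusively or together with jets, photons or lepton pairs. Collinear
factorization provides two twist-3 sources:
\begin{align*}
(A)&\qquad \text{twist-3 distribution}\otimes\text{transversity fragmentation function},\\
(B)&\qquad \text{twist-2 distributions}\otimes\text{twist-3 fragmentation function}.
\end{align*}
The (A) term was calculated in \cite{A}. Koike \cite{K02} studied (B) for
$2\to2$ scattering, keeping the derivative of a soft-gluon-pole function. That
function was later shown to vanish \cite{MM}, so (B) is a non-pole effect. It has
since been computed process by process: at leading order for
$ep\to\Lambda^\uparrow X$ \cite{KMPS,LIR}, for $pp\to\Lambda^\uparrow X$ with
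quark \cite{Q} and gluon \cite{G} fragmentation, and for semi-inclusive DIS
\cite{SIDIS}, and at next-to-leading order for $e^+e^-\to\Lambda^\uparrow X$
\cite{NLO}. Each case needs all diagrams with one extra parton, and frame
independence has been checked case by case. For soft-gluon poles of
{\it distributions}, a master formula reduces the calculation to Born cross
sections \cite{KT}. We know of no counterpart for (B).

Here we derive one, Eqs.~(\ref{master}) and (\ref{gmaster}). It holds for every
tree-level process of massless QCD and QED with two incoming particles, away from
the singularities of the Born amplitude. All particles except the $\Lambda$ are
unpolarized, and an outgoing photon may be timelike. We use a decomposition of
collinear amplitudes into poles in the momentum fraction, an idea due to Czakon,
Eschment and Schellenberger \cite{CES} (see also \cite{DS}). What we add is that,
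in the polarized cross section, the remaining polynomial is fixed by the residues
and by Born {\it cross sections}, and that all frame-dependent terms assemble into
the Lorentz invariance relations.

Let $\ell$, $M$ and $S_\perp$ be the momentum, mass and spin vector of the
$\Lambda$. We treat $\ell$ as lightlike, choose $w$ with $w^2=0$,
$\ell\cdot w=1$, and put
\[
k=\ell/z,\qquad e^\alpha=\epsilon^{\alpha S_\perp w\ell}\qquad(\epsilon^{0123}=1).
\]
Frame independence means independence of $w$. The quark fragmentation functions
are those of Eqs.~(1), (2) and (5) of \cite{Q}. They parametrize the lightcone
Fourier transform of
$N^{-1}\sum_X\la0|\psi|\Lambda X\ra\la\Lambda X|O|0\ra$, with $N$ the number of
colors:
\begin{gather*}
O=\bar\psi:\ \ M\slashed{e}\,D_T/z,\qquad\quad
O=\bar\psi\overleftarrow{\partial}{}^\alpha:\ \ -iMe^\alpha\slashed{k}\,D_\perp,\\
O=\bar\psi\,gF^{\alpha w}:\ \
M\big(e^\alpha\slashed{k}\,\widehat D^*_{FT}
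-iS_\perp^\alpha\gamma_5\slashed{k}\,\widehat G^*_{FT}\big).
\end{gather*}
Here $D_\perp\equiv D_{1T}^{\perp(1)}$, and in the last line the gluon and the
quark carry $\xi k$ and $\bar\xi k$, with $\bar\xi=1-\xi$. All $\xi$ integrals
below run from 0 to 1. Define $F_s=\im(\widehat D_{FT}+\widehat G_{FT})$ and
$F_o=\im(\widehat D_{FT}-\widehat G_{FT})$. The equation of motion and the
Lorentz invariance relation \cite{LIR,Q} then read
\begin{equation}
K\equiv\frac{D_T}{z}+D_\perp=\int\frac{d\xi}{\xi}F_o,\qquad
zD_\perp'=\int d\xi\left[\frac{F_s+F_o}{\xi^2}+\frac{F_o}{\xi}\right].
\label{rel}
\end{equation}
As usual, the fragmentation functions are taken to vanish at $z=1$.

We call the fragmenting parton $c$ and the other legs $j$. Their momenta $p_j$
are counted as outgoing, and $\delta_P\equiv\delta^4(k+\sum_jp_j)$. For beam
momenta $P,P'$ and $S=2P\cdot P'$,
\begin{equation}
E_\Lambda\frac{d\Delta\sigma}{d^3\ell}=\frac{1}{16\pi^2S}\sum
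\int\frac{dx}{x}\frac{dx'}{x'}f_a(x)f_b(x')\int d\Phi\,(W_q+W_g).
\end{equation}
The sum is over channels, and $d\Phi=(2\pi)^3\prod d^3p_j/[(2\pi)^32E_j]$ covers
the other final particles, with any smooth weight that defines the observable.

For a quark, write the Born amplitude as $A=\bar u(k)\cM$ and put
$\sigma=\la A|A\ra$. Brackets include the spin and color sums and the initial
averages. Let $\cM^a_\alpha$ be the sum of diagrams that produce the collinear
quark-gluon pair, without the diagram in which the pair comes from one quark line.
With one factor $g$ removed, define for a transverse vector $\epsilon$
\begin{equation}
B^a(\xi;\epsilon)=\bar u(k)\left[\epsilon^\alpha\cM^a_\alpha
+t^a\frac{\slashed{\epsilon}\slashed{w}}{2k\cdot w}\cM\right].
\label{B}
\end{equation}
The second term is the instantaneous part of the omitted diagram. Thus $B$ is the
finite part of an on-shell amplitude in the collinear limit. For each quark
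helicity, split $e=e_s+e_o$ into circular components with
$\bar u(k)\slashed{e}_s=0$. They describe gluon and quark helicities of the same
and of opposite sign. The collinear expansion \cite{KK13}, Eq.~(12) of \cite{Q},
becomes
\begin{gather}
W_q=M\int\frac{dz}{z^2}\Big\{-D_\perp\,e\cdot\partial_k(\sigma\delta_P)
-\delta_P\sum_{\tau=s,o}\int\frac{d\xi}{\xi}F_\tau H_\tau\Big\},
\label{start}\\
H_\tau(\xi)=\frac{2}{C_F}\re\la A|T^a_c|B^a(\xi;e_\tau)\ra .\nonumber
\end{gather}
Indeed, the $D_T$ and $D_\perp$ terms of that expansion equal the first term of
(\ref{start}) plus $K\delta_P{\rm Tr}[\slashed{e}\cM\overline{\cM}]$. The
instantaneous term adds $-{\rm Tr}[\slashed{e}\cM\overline{\cM}]$ to $H_o$ and
nothing to $H_s$, so by (\ref{rel}) it supplies this remainder. We take this
standard expansion, and its gluon analogue, as the definition of the tree-level
twist-3 cross section.

The result involves two kinds of objects. With the color charges $T_j$ of
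\cite{CS}, which obey $T_c+\sum_jT_j=0$, the first kind is
\begin{equation}
\sigma_j=-\frac{\la A|T_c\cdot T_j|A\ra}{C_F},\quad
y_j=\frac{p_j\cdot e}{p_j\cdot k},\quad
e^{(j)}=e-y_jk,\quad
V_j=e^{(j)}\cdot(\partial_k-\partial_{p_j}).
\end{equation}
One has $\sum_j\sigma_j=\sigma$. The derivative $V_j$ preserves momentum
conservation and all mass shells. A change of $w$ shifts $e$ by a multiple of $k$,
so it leaves $e^{(j)}$ unchanged.

For the second kind, divide the legs $j$ into nonempty sets $I$ and $\bar I$, and
let $P_I=\sum_{j\in I}p_j$. The propagator with momentum $\xi k+P_I$ gives $B$ a
pole, on which it factorizes into on-shell amplitudes:
\begin{equation}
\xi_I=-\frac{P_I^2}{2k\cdot P_I},\qquad
\mathop{\rm Res}_{\xi=\xi_I}B=\sum_{\rm states}
\frac{A_L\big(g(\xi_Ik),I\big)\,A_R\big(q(\bar\xi_Ik),\bar I\big)}{2k\cdot P_I}.
\label{res}
\end{equation}
The sum is over the states of the exchanged particle, the phases are those of the
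Feynman diagrams, and the quark spinor is always $\bar u(k)$. Let $R_I^\tau$ be the
corresponding residue of $H_\tau$. A single massless leg in $I$ gives a soft gluon,
$\xi_I=0$, and a single massless leg in $\bar I$ gives a soft quark, $\xi_I=1$. A
prime on a sum over $I$ will mean that soft-gluon poles are left out.

The quark fragmentation contribution is
\begin{equation}
\boxed{\begin{aligned}
W_q=M\int\frac{dz}{z^2}\Big\{&\sum_j\Big[-D_\perp\,e^{(j)}\!\cdot\partial_k(\sigma_j\delta_P)
+K\,\delta_P\,V_j\sigma_j\Big]\\
&-\delta_P{\sum_I}'\sum_{\tau=s,o}R_I^\tau\,\Psi_\tau(z,\xi_I)\Big\}
\end{aligned}}
\label{master}
\end{equation}
where
\[
\Psi_\tau(z,\eta)=\int\frac{d\xi\,F_\tau(z,\xi)}{\xi(\xi-\eta)}+\frac{K(z)}{\eta}.
\]
Every term is independent of $w$, because $A_L$ is gauge invariant. No amplitude in
(\ref{master}) has more legs than the Born amplitude. Antiquarks follow by charge
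conjugation. We prove (\ref{master}) in four steps, in Feynman gauge.

(i) {\it Poles.} In a tree diagram, $\xi$ enters only along the unique path that
joins the two collinear partons. Each denominator on the path is linear in $\xi$.
Hence $B$ is rational, and for generic momenta its poles are the simple poles
(\ref{res}). Other momenta follow by continuity.

No pole lies in $0<\xi<1$. There the exchanged particle would be real and would
carry energy from one subamplitude to the other. If the emitting side contains both
incoming particles, the exchanged massless particle decays on the other side. If it
contains only one, that massless particle decays. In either case the decay products
would have to be collinear, which is excluded. The hard parts therefore have no
absorptive part at any multiplicity, and only the naively T-odd functions kept in
(\ref{start}) contribute.

(ii) {\it Large $\xi$.} We count powers along the path, as is done for on-shell
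recursion \cite{AK}. A three-gluon vertex is $O(\xi)$ and a boson propagator is
$O(1/\xi)$. Fermion propagators and all other vertices are $O(1)$. The gluon segment
that starts at the external gluon has as many propagators as vertices, so it is at
most $O(1)$. Any further boson segment has one more propagator and is $O(1/\xi)$.
Thus $B$ is bounded, and its limit comes from one gluon segment followed by one
quark segment.

Let $J$ be a current attached to the path. At leading order a three-gluon vertex maps
a polarization $\epsilon$ with $\epsilon\cdot k=0$ to a multiple of
$2(k\cdot J)\epsilon-(\epsilon\cdot J)k$. The polarization thus stays in the span of
$\epsilon$ and $k$. On the quark segment,
$\bar u\slashed{J}\slashed{k}=2(k\cdot J)\bar u$ and $\bar u\slashed{k}=0$. The
limit of each diagram therefore contains the factor $\bar u\slashed{\epsilon}$, as
does the instantaneous term. Since $\bar u\slashed{e}_s=0$, we get $H_s(\infty)=0$.

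(iii) {\it Small $\xi$.} We use the tree-level Low--Burnett--Kroll theorem
\cite{LBK}, in the QCD form of Sec.~3 of \cite{CES}. The amplitude with an extra
gluon $(q,\epsilon,a)$ is
\[
\sum_iT_i^a\,\frac{p_i\cdot\epsilon+{\cal L}_i}{p_i\cdot q}\,A+O(q).
\]
Here $i$ runs over all legs, and ${\cal L}_i$ generates the Lorentz transformation
$\delta v=(v\cdot\epsilon)q-(v\cdot q)\epsilon$ on the momentum and wave function of
leg $i$. Any smooth color-conserving continuation of $A$ away from momentum
conservation may be used.

Give the quark momentum $p$ and choose $A=\bar u(p)\cM(\{p_j\})$, with $\cM$
independent of $p$. The term $i=c$ is then
$\bar u(p)t^a\slashed{\epsilon}(\slashed{p}+\slashed{q})\cM/(2p\cdot q)$, which is
exactly the omitted diagram. So the terms $i=j$ give the expansion of
$\bar u\,\epsilon^\alpha\cM^a_\alpha$. Both sides of this identity are regular for
$q\parallel p$. We may therefore set $q=\xi k$, $p=\bar\xi k$, $\epsilon=e$ and
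obtain
\[
\bar u\,e^\alpha\cM^a_\alpha=\sum_jT_j^a\Big[\frac{y_j}{\xi}
-e^{(j)}\!\cdot\partial_{p_j}\Big]A+O(\xi).
\]
The Dirac equation gives
$e\cdot\partial_k\bar u=-\bar u\slashed{e}\slashed{w}/(2k\cdot w)$, for a suitable
choice of phase, and $k\cdot\partial_k\bar u=\bar u/2$. The instantaneous term is
thus $\sum_jT_j^a[e^{(j)}\!\cdot\partial_k+y_j/2]A$, and
\begin{equation}
B^a(\xi;e)=\sum_jT_j^a\Big[y_j\Big(\frac1\xi+\frac12\Big)+V_j\Big]A+O(\xi).
\label{soft}
\end{equation}
Since $T_c\cdot T_j$ is hermitian,
$2\re\la A|T_c\cdot T_j|V_jA\ra=-C_FV_j\sigma_j$. With $E=\sum_jy_j\sigma_j$ this gives
\begin{equation}
H_s+H_o=-\Big(\frac2\xi+1\Big)E-\sum_jV_j\sigma_j+O(\xi).
\label{Hsoft}
\end{equation}
The $1/\xi$ term is shared equally by $H_s$ and $H_o$, because $\re e_\tau=e/2$.

(iv) {\it Assembly.} By (i) and (ii), $H_s$ is the sum of its poles, and $H_o$ is the
sum of its poles plus one constant. Equation (\ref{Hsoft}) fixes that constant:
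\begin{align*}
H_s&=-\frac E\xi+{\sum_I}'\frac{R^s_I}{\xi-\xi_I},\\
H_o&=-\frac E\xi+{\sum_I}'\frac{R^o_I}{\xi-\xi_I}
-E-\sum_jV_j\sigma_j+{\sum_I}'\frac{R^s_I+R^o_I}{\xi_I}.
\end{align*}
When these are inserted in (\ref{start}), $E$ multiplies exactly the second integral
in (\ref{rel}). The braces of (\ref{start}) become
\begin{equation}
-D_\perp e\cdot\partial_k(\sigma\delta_P)+\delta_P\Big[zD_\perp'E
+K\sum_jV_j\sigma_j-{\sum_{I,\tau}}'R^\tau_I\Psi_\tau(z,\xi_I)\Big].
\label{pre}
\end{equation}
Finally $y_j\propto z$ and $z\,d/dz=-k\cdot\partial_k$. An integration by parts with
the measure $dz/z^2$ turns $zD'_\perp E\,\delta_P$ into
$D_\perp\sum_jy_j\,k\cdot\partial_k(\sigma_j\delta_P)$. This replaces $e$ by $e^{(j)}$
in the first term and proves (\ref{master}).

We turn to gluon fragmentation. Take real transverse vectors with
$\epsilon_i\cdot\epsilon_m=-\delta_{im}$ and write $e=e_m\epsilon_m$. The indices
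$i,l,m,n$ take the values 1, 2 and are summed when repeated. We use the functions of
Sec.~2 of \cite{G}. Write $G_T$, $H_T$ and $\widetilde D$ for $\widehat G_T^{(1)}$,
$\Delta\widehat H_T^{(1)}$ and $\im\widetilde D_{FT}(z)$. Let
$N_{1,2}=\im\widehat N_{1,2}(\bar\xi/z,1/z)$, and let a bar denote
$\xi\leftrightarrow\bar\xi$, so that $\bar N_1=-N_1$. Equations (9), (13) and (14) of
\cite{G} are
\begin{align}
K_g&\equiv\frac{\Delta\widehat G_{3\bar T}}{z}-\frac{G_T+H_T}{2}
=-\widetilde D+\int d\xi\,\frac{2N_1+N_2-\bar N_2}{\xi},\nonumber\\
\lambda_G&\equiv-zG_T'-2G_T=-2\widetilde D
+\int d\xi\Big[\frac{4(N_1-\bar N_2)}{\xi}+\frac{2(N_1+N_2-2\bar N_2)}{\xi^2}\Big],
\label{grel}\\
\lambda_H&\equiv-zH_T'-4H_T=-4\widetilde D
+\int d\xi\,(N_1+N_2)\Big[\frac8\xi+\frac4{\xi^2}\Big].\nonumber
\end{align}
The Born amplitude is $A_i=\epsilon_i\cdot\cM$. For two gluons $(\bar\xi k,\epsilon_i)$
and $(\xi k,\epsilon_m,a)$, the analogues of $B$ and $H_\tau$ are
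\[
B^a_{im}=\epsilon_i^\alpha\epsilon_m^\beta\cM^a_{\alpha\beta}
+\delta_{im}(2\xi-1)T_c^a\,\omega,\qquad
H_{imn}=\frac2N\re\la A_n|T_c^a|B^a_{im}\ra,
\]
with $\omega=w\cdot\cM/k\cdot w$. The collinear expansion of \cite{G} takes the form
\begin{align}
W_g&=M\!\int\! dz\Big\{\Gamma_{min}\,\epsilon_m\!\cdot\partial_k(\sigma_{in}\delta_P)
-\delta_P\!\int\!\frac{d\xi}{2\xi\bar\xi}\,\Phi_{imn}H_{imn}\Big\}+W_{q\bar q}+W_d,
\label{gstart}\\
\Gamma_{min}&=\tfrac12G_T\,\delta_{in}e_m
+\tfrac14H_T(\delta_{mn}e_i+\delta_{im}e_n-\delta_{in}e_m),\nonumber\\
\Phi_{imn}&=N_1\delta_{im}e_n+N_2\delta_{mn}e_i-\bar N_2\delta_{in}e_m.\nonumber
\end{align}
Here $\sigma_{in}=\re\la A_n|A_i\ra$ and
$\epsilon_m\cdot\partial_k\epsilon_i=\delta_{im}w/k\cdot w$. The terms $W_{q\bar q}$ and
$W_d$ contain the $q\bar qg$ correlator and the $d^{abc}$ three-gluon correlator. As
before, the two-gluon correlators give the first term plus
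$2K_g\delta_P\,e_n\re\la A_n|\omega\ra$. By the first line of (\ref{grel}), this
remainder is supplied by the instantaneous $gg$ term and by the instantaneous $q\bar q$
term, which we include in $W_{q\bar q}$.

Define $\sigma_{j,in}=-\re\la A_n|T_c\cdot T_j|A_i\ra/N$. Define $y_{jm}$ and
$\epsilon_m^{(j)}$ like $y_j$ and $e^{(j)}$, and put
$E_{min}=\sum_jy_{jm}\sigma_{j,in}$. Let $\nabla_{jm}$ move $k$ along $\epsilon_m^{(j)}$
and transport the polarizations by the $w$-independent rule
$\delta\epsilon_i^{(j)}=\delta_{im}p_j/p_j\cdot k$. Up to multiples of $k$, this differs
from the transport in (\ref{gstart}) by the rotation
$y_{ji}\epsilon_m-\delta_{im}y_{jl}\epsilon_l$. Hence
\begin{equation}
\sum_j\big(\nabla_{jm}-\epsilon_m^{(j)}\!\cdot\partial_k\big)\sigma_{j,in}
=E_{imn}+E_{nmi}-\delta_{im}E_{lln}-\delta_{mn}E_{lli}\equiv C_{min}.
\label{conn}
\end{equation}
Let $R_{I,imn}$ be the residues of $H_{imn}$, given by (\ref{res}) with a gluon in place
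of the quark. Both $\xi=0$ and $\xi=1$ are now soft-gluon poles. Put
\[
U_{min}=-\sum_j\big(\nabla_{jm}-\epsilon_m^{(j)}\!\cdot\partial_{p_j}\big)\sigma_{j,in}
+{\sum_I}'\frac{R_{I,imn}+R_{I,nmi}}{2\xi_I},\qquad
J_g=\int\frac{d\xi\,N_2}{\xi\bar\xi}.
\]
The gluon fragmentation contribution is
\begin{equation}
\boxed{\begin{aligned}
W_g=M\int dz\Big\{&\Gamma_{min}\sum_j\nabla_{jm}(\sigma_{j,in}\delta_P)
-\delta_P{\sum_I}'R_{I,imn}\int\frac{d\xi\,\Phi_{imn}}{2\xi\bar\xi(\xi-\xi_I)}\\
&+\frac{\delta_P}{4}e_m\big[(3J_g-K_g)U_{mll}-2(J_g+K_g)U_{llm}\big]\Big\}
+W^{\rm pole}_{q\bar q}+W_d
\end{aligned}}
\label{gmaster}
\end{equation}
In $W^{\rm pole}_{q\bar q}$ the $q\bar q$ amplitude is replaced by the sum of all its
poles (\ref{res}). The hard part of $W_d$ is $H_{imn}$ with $T_c^a/N$ replaced by the
matrix $Nd^a/(N^2-4)$. Marking this replacement by a superscript $d$, it equals
\begin{gather}
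H^d_{imn}=-\frac{2E^d_{min}}{\xi}-\frac{2E^d_{imn}}{\bar\xi}
+{\sum_I}'\frac{R^d_{I,imn}}{\xi-\xi_I}+Z_{min}+Z_{imn}-Z_{nim},\label{Hd}\\
Z_{min}=U^d_{min}+C^d_{min}+E^d_{imn}+E^d_{nmi}.\nonumber
\end{gather}
Since $d^aT_c^a=0$, we have $\sum_j\sigma^d_{j,in}=0$, and so $E^d$ does not depend on
$w$. All terms of (\ref{gmaster}) are therefore frame independent.

In the proof, step (i) is unchanged. In step (ii) the $gg$ amplitude is $O(\xi)$. Its
leading term comes from a path of three-gluon vertices and is proportional to
$\delta_{im}$. The $q\bar q$ amplitude is $O(1)$, and its limit comes from a single quark
segment. In both cases the leading term is a sum over the orderings of the attached
currents $J_1,\dots,J_r$, with momenta $P_1,\dots,P_r$, of
\[
\frac{(k\cdot J_1^{a_1})T^{a_1}\cdots(k\cdot J_r^{a_r})T^{a_r}}
{\prod_{h=1}^{r-1}k\cdot(P_1+\dots+P_h)}.
\]
It is multiplied by the same kinematic factor as the instantaneous term. By the eikonal
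identity, the sum of the scalar weights over the shuffles of two nonempty words is
proportional to $k\cdot\sum_hP_h=-k^2=0$. Ree's theorem \cite{Ree} says that a polynomial
with this property is a combination of nested commutators. The sum is therefore
$T^a\Omega^a$, with the same $\Omega^a$ for quarks and gluons. So the $q\bar q$ constant
and the $gg$ linear term are in the same ratio as their instantaneous parts, and they
enter $W_g$ only through $K_g$.

Bose symmetry makes $H_{imn}$ odd under $(i,\bar\xi)\leftrightarrow(m,\xi)$. With the
growth just found, this leaves two unknown vectors $L$ and $a$:
\begin{equation}
H_{imn}=-\frac{2E_{min}}{\xi}+\frac{2E_{imn}}{\bar\xi}
+{\sum_I}'\frac{R_{I,imn}}{\xi-\xi_I}
+(2\xi-1)\delta_{im}L_n+\delta_{in}a_m-\delta_{mn}a_i.
\label{Hg}
\end{equation}
In step (iii), the term $i=c$ is again the omitted diagram, because $(p+q)\cdot\cM=0$.
Equation (\ref{soft}) holds without the $1/2$, since $\epsilon_i$ does not scale with $k$.
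We compare its $\xi^0$ term, symmetrized in $i$ and $n$, with (\ref{Hg}) and use
(\ref{conn}):
\[
\delta_{in}a_m-\tfrac12\delta_{im}(L+a)_n-\tfrac12\delta_{mn}(L+a)_i
=U_{min}-\delta_{im}E_{lln}-\delta_{mn}E_{lli}.
\]
The two traces of this equation give
\[
L_m=2E_{llm}-\tfrac14(U_{mll}+2U_{llm}),\qquad a_m=\tfrac14(3U_{mll}-2U_{llm}).
\]
The polynomial in (\ref{Hg}) and the $q\bar q$ constant contribute
$\delta_P\,e_m(K_gL_m+J_ga_m)$ to the braces of (\ref{gstart}). The part containing $U$ is
the one in (\ref{gmaster}). The part containing $E$, together with the two soft-gluon
poles, is $\delta_P$ times
\begin{align*}
&2K_ge_mE_{llm}+2e_m\int\frac{d\xi}{\xi^2\bar\xi}
\big[(N_1+N_2)E_{llm}-\bar N_2E_{mll}\big]\\
&\qquad=\tfrac12\lambda_G\,e_mE_{mll}
+\tfrac12\lambda_H\,e_m\big(E_{llm}-\tfrac12E_{mll}\big)\\
&\qquad=-(z\Gamma'+2\Gamma)_{min}E_{min}+\Gamma_{min}C_{min}.
\end{align*}
We used $1/(\xi^2\bar\xi)=1/\xi^2+1/\xi+1/\bar\xi$ and all three relations (\ref{grel}).
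After an integration by parts, the first term of the last line changes $\epsilon_m$ into
$\epsilon_m^{(j)}$ in (\ref{gstart}). The second term completes $\nabla_{jm}$. This proves
(\ref{gmaster}).

The function $H^d$ is even under the exchange. It therefore has no linear term, and its
constant is symmetric in $i,m$. The same soft expansion shows that the part of this
constant symmetric in $i,n$ is $Z_{min}$. These two conditions have the unique solution
given in (\ref{Hd}).

We now apply (\ref{master}) to $a(xP)+b(x'P')\to c+d$, integrated over $p_d$, with
$p_d^2=Q^2$. The partonic invariants are $s=xx'S$, $t=(xP-k)^2$ and $u=(x'P'-k)^2$. Write
$s_Q=s-Q^2$ and $u_Q=u-Q^2$. Choose $w\propto P'$ and put $v=xP\cdot e$. Then
$y_a=-2v/t$, $y_b=0$, $y_d=2v/s_Q$, and on functions of $s$ and $u$
\[
V_a=\frac{2vu}{t}(\partial_u-\partial_s),\qquad V_b=2v\,\partial_s,\qquad
V_d=-\frac{2vu}{s_Q}\partial_u.
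\]
In (\ref{pre}) write
$e\cdot\partial_k=V_d+e^{(d)}\!\cdot\partial_{p_d}+y_d\,k\cdot\partial_k$. The second term
is a total derivative in $d\Phi$, and the third is integrated by parts in $z$. Using
$2vu/s=-4\epsilon^{\ell PP'S_\perp}/(zS)$, we find
\begin{align}
E_\Lambda\frac{d\Delta\sigma}{d^3\ell}&=-\frac{M\epsilon^{\ell PP'S_\perp}}{4\pi^2S^2}
\sum\int\frac{dx}{x}\frac{dx'}{x'}\frac{dz}{z^3}f_a(x)f_b(x')\,
\delta(s+t+u-Q^2)\,\cT,\nonumber\\
\cT&=\frac{s}{s_Q}\Big[D_\perp\partial_u\sigma
+zD_\perp'\Big(\frac{\sigma_a}{t}-\frac{\sigma_b}{u}\Big)\Big]
+\frac{s}{2vu}\Big[K\sum_jV_j\sigma_j-{\sum_{I,\tau}}'R_I^\tau\Psi_\tau\Big].
\label{T}
\end{align}

For $Q=0$ the $\sigma_j$ are scale invariant. Each $V_j$ then acts as $(2vu/s)\,d/dt$ at
fixed $s$, and the only pole left is at $\xi=1$. Emitting a soft quark of helicity $h$
turns leg $j$ into a leg of helicity $h_j-h$. The outgoing helicities of a nonzero
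four-point tree amplitude add up to zero. The gluon in $A_L$ must therefore have helicity
$2h$, so $R^o=0$. With $J_s=\int d\xi\,F_s/(\xi\bar\xi)$ and $\rho=sR^s/(2vu)$, where $R^s$
is the total residue at $\xi=1$,
\begin{equation}
\cT=\frac{D_T}{z}\frac{d\sigma}{dt}
+zD_\perp'\Big(\frac{\sigma_a}{t}-\frac{\sigma_b}{u}\Big)+\rho\,(J_s-K).
\label{T0}
\end{equation}
Reference \cite{Q} lists four hard cross sections for each $pp$ channel. In units of $g^4$
they are defined by
$-2\cT=\hat\sigma_1D_T/z-\hat\sigma_2(D_\perp-zD_\perp')-\hat\sigma_3D_\perp+\hat\sigma_4J_s$.
Equation (\ref{T0}) shows that only one of them goes beyond the Born cross sections:
\begin{equation}
\hat\sigma_1+\hat\sigma_4=-2\frac{d\sigma}{dt},\qquad
\hat\sigma_2=-2\Big(\frac{\sigma_a}{t}-\frac{\sigma_b}{u}\Big),\qquad
\hat\sigma_2+\hat\sigma_3=\hat\sigma_4.
\label{id}
\end{equation}

For two distinct quark lines the residue is also simple. Let 1 be the other end of the
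fragmenting line, and choose the gauge $e_s\cdot p_1=0$. The current of this line is then
proportional to $e_s$. The three-gluon vertex in $A_L$ vanishes, and only the eikonal terms
on the second line survive. In any gauge, therefore,
\begin{equation}
R^s=\sum_j(y_j-y_1)\sigma_j.
\label{R4q}
\end{equation}
Put $\chi=-1/(N^2-1)$. For $qq'\to qq'$ one has $\sigma=(C_F/N)(s^2+u^2)/t^2$,
$\sigma_a=\chi\sigma$ and $\sigma_b=(1+\chi)\sigma$. Equations (\ref{T0}) and (\ref{R4q})
then reproduce all of Eqs.~(17)--(20) of \cite{Q}. For $qg\to qg$,
\[
\sigma_a=\chi(s^2+u^2)\Big(\frac1{t^2}+\frac1{2N^2su}\Big),\qquad
\sigma_b=\chi\,\frac{s^2+u^2}{2su}\Big(\frac{N^2s^2}{t^2}-1\Big),
\]
and the entries of \cite{Q} satisfy all three identities (\ref{id}). In both channels
$\sigma_a/2$ and $\sigma_b/2$ are exactly the functions $\hat\sigma^I$ and $\hat\sigma^{II}$
of \cite{K02}. Those hard factors thus survive as the coefficients of $zD_\perp'$, although
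the function they originally multiplied vanishes.

For $q\bar q\to q'\bar q'$ one has $\sigma=(C_F/N)(t^2+u^2)/s^2$,
$\sigma_a=(1+\chi)\sigma$ and $\sigma_b=-2\chi\sigma$. Leg 1 is now $d$, so (\ref{R4q})
gives $\hat\sigma_4=\hat\sigma_2$, in agreement with \cite{Q}. For the other two we obtain
\begin{equation}
\hat\sigma_1=-\frac{t^2-2tu-u^2}{s^2t}
+\frac{2}{N^2}\Big[\frac{t^2+u^2}{stu}+\frac{t-u}{s^2}\Big],\qquad\hat\sigma_3=0.
\label{corr}
\end{equation}
In Eqs.~(29) and (31) of the arXiv version of \cite{Q}, the term $2(t-u)/(N^2s^2)$ appears in
$\hat\sigma_3$ instead of $\hat\sigma_1$. That assignment violates the first and third
identities (\ref{id}), and it should be replaced by (\ref{corr}). The same correction applies
to the other channels that contain the squared annihilation graph.

A process with a pole beyond $\xi=1$ is $pp\to\Lambda^\uparrow\gamma^*X$ through
$q(a)+g(b)\to q+\gamma^*$. We drop the coupling factor $4\pi\alpha\,e_q^2g^2$ and sum over
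the photon polarizations. Then
\[
\sigma=n_0(s_Q^2+u_Q^2),\qquad n_0=-\frac1{Nsu},\qquad
\sigma_a=\chi\sigma,\qquad\sigma_b=(1-\chi)\sigma.
\]
Label the crossed legs $a,b$ by $1,2$, take a quark of positive helicity, and use spinors with
$\la ij\ra[ji]=2p_i\cdot p_j$. Put $X^\mu=\la1|\slashed{p}_d\gamma^\mu|1\ra$ and
$Y_i^\mu=[i|\gamma^\mu\slashed{p}_d|i]$. The Born amplitudes for the two helicities of gluon 2
are $A_+=-\sqrt2X/(\la k2\ra\la21\ra)$ and $A_-=\sqrt2Y_k/([k2][21])$.

The poles come from $\bar I=\{2\}$ at $\xi=1$ and from $\bar I=\{\gamma^*\}$ at
$\xi=\eta\equiv s/s_Q$. In the first case $A_L$ is the Born amplitude with $k$ and 2
interchanged. In the second it is the $qg\to qg$ amplitude. Let $\kappa=y_2-y_1$, let
$\kappa_\tau$ be its value for $e\to e_\tau$, and let $a'$ be the color of gluon 2. The pole
terms (\ref{res}) are
\begin{align*}
\frac{B^a(e_s)}{\kappa_s}&\supset\frac{t^{a'}t^a}{1-\xi}A_+
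+\frac{t^{a'}t^a+(t/s_Q)t^at^{a'}}{\eta-\xi}A_-,\\
\frac{B^a(e_o)}{\kappa_o}&\supset-\frac{t^{a'}t^a}{1-\xi}\,\frac{\sqrt2\,Y_2}{\la2k\ra[12]}
-\frac{t^{a'}t^a+(t/s_Q)t^at^{a'}}{\eta-\xi}\,
\frac{\sqrt2\la k1\ra^2Y_k}{s_Q\la2k\ra\la12\ra}.
\end{align*}
In the second line gluon 2 has positive helicity. The polarization sum gives
$Y_i\cdot X^*=-Q^2[1i]^2X\cdot X^*/u_Q^2$. Hence, with $\kappa=2v/t$,
\begin{equation}
\begin{aligned}
R^s_1&=-\kappa n_0\chi\,u_Q^2,&\qquad
R^s_\eta&=-\kappa n_0\Big(\chi+\frac t{s_Q}\Big)s_Q^2,\\
R^o_1&=-\kappa n_0\chi\,Q^2s,&
R^o_\eta&=\kappa n_0\Big(\chi+\frac t{s_Q}\Big)\frac{Q^2t^2}{s_Q}.
\end{aligned}
\label{RDY}
\end{equation}
Equations (\ref{T}) and (\ref{RDY}) give the quark fragmentation cross section for this
process. As a check, we cross them to semi-inclusive DIS. The ratios $R^o/R^s$ at the two poles
become $\hat x(1-\hat z)$ and $\hat x\hat z^2/(\hat x+\hat z-1)^3$ in the variables of
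\cite{SIDIS}. They agree with the diagrammatic result of that paper, contracted with
$-g^{\mu\nu}$.

We next consider $ep\to\Lambda^\uparrow X$ with the electron undetected. For $eq\to eq$ one has
$\sigma_a=\sigma$ and $\sigma_b=\rho=0$ in (\ref{T0}). The coefficient of $zD_\perp'\sigma/t$ is
thus 1, whereas for forward $qq'$ and $qg$ scattering it is $\chi=-1/8$. This is the color factor
behind the opposite sign and larger size of $P_\Lambda^{ep}$ noted in \cite{K02}.

The formula of \cite{K02} applies only to events with a highly virtual photon. Direct quasi-real
photons are included by taking for $f_b$ the photon density of the electron, as in \cite{HSV}. At
$Q=0$ the two poles in (\ref{RDY}) merge. With $s_{ij}=2p_i\cdot p_j$, the residue in any crossed
channel is $R^s=-\kappa\sigma[\chi+s_{12}s_{k1}/(s_{12}^2+s_{k2}^2)]$. In the same units as above,
(\ref{T0}) then holds with $\sigma_b=0$ and
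\begin{align*}
q\gamma\to qg:&\quad\sigma=-2C_F\frac{s^2+u^2}{su},&\sigma_a&=\chi\sigma,&
\rho&=\frac{\chi\sigma}{t}-\frac{2C_F}{s},\\
g\gamma\to q\bar q:&\quad\sigma=\frac{t^2+u^2}{tu},&\sigma_a&=(1-\chi)\sigma,&
\rho&=-\frac{\chi\sigma}{t}-\frac{s}{t^2}.
\end{align*}

In summary, Eqs.~(\ref{master}) and (\ref{gmaster}) give the whole (B) term at tree level for any
number of final partons, and they prove its frame independence for all these processes at once.
They include $pp\to\Lambda^\uparrow+2$ jets, which is also the four-dimensional real-emission term
of the inclusive cross section at next-to-leading order. There they require only four- and
five-point amplitudes. We have assumed the collinear expansion and the operator relations
(\ref{rel}) and (\ref{grel}). We have not treated loop corrections or the (A) term, and we have not
compared (\ref{gmaster}) with the individual channels of \cite{G}. The size of $P_\Lambda$, including
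its behavior as $x_F\to1$, depends on fragmentation functions that must be taken from data.

\end{document}
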